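\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On power maps and homeomorphisms of the Golomb space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\IN_\tau$ be the Golomb space, $\Pi$ the set of primes, and $\Pi_x$ the set of primes dividing $x$. We show that the power maps $x\mapsto x^k$ are the only continuous self-maps $f$ of $\IN_\tau$ with $\Pi_{f(x)}=\Pi_x$ for all $x$. This gives a short proof of a theorem of Banakh, Mioduszewski and Turek: a homeomorphism $h$ of $\IN_\tau$ satisfies $h(1)=1$, $h(\Pi)=\Pi$, $\Pi_{h(x)}=h(\Pi_x)$ and $h(x^n)=h(x)^{\mu(n)}$, where $\mu$ is a multiplicative bijection of $\IN$. One further induction shows that $h$ is the identity, which reproves the rigidity theorem of Banakh, Spirito and Turek.
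\end{abstract}

\maketitle

The progressions $a+b\IN_0$, where $a,b$ are coprime positive integers and $\IN_0=\{0,1,2,\dots\}$, form a base of a connected Hausdorff topology $\tau$ on $\IN=\{1,2,\dots\}$. This topology goes back to Brown \cite{Brown} and Golomb \cite{Golomb}, and $\IN_\tau=(\IN,\tau)$ is called the {\em Golomb space}.

Banakh, Mioduszewski and Turek \cite[Theorem 5.1]{BMT} discovered that homeomorphisms of $\IN_\tau$ respect primes, prime divisors and powers; their result is Theorem~\ref{t:main} below. The argument in \cite{BMT} runs through fourteen lemmas and invokes the Grunwald--Wang Theorem for the identity $h(x^n)=h(x)^{\mu(n)}$. The journal version \cite{BMT2} states instead the weaker fact that $h$ maps the set of powers of $x$ onto the set of powers of $h(x)$.

Starting from the theorem of \cite{BMT2} and adapting a method of Spirito \cite{DS}, Banakh, Spirito and Turek \cite{BST} proved that $\IN_\tau$ is {\em rigid}, that is, its only homeomorphism is the identity. This yields Theorem~\ref{t:main} in full. Their proof recovers the $p$-adic topologies from $\tau$ and determines the posets of $p$-adic closures of the sets $\{a^n:n\in\IN\}$, with a separate analysis for $p=2$. Recently Meng \cite{Meng} extended rigidity to a family of topologies containing those of Golomb and Kirch, building on the filter method of \cite{Kirch}.

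The purpose of this note is to prove both theorems directly. The main step is Proposition~\ref{p:power}, by which a continuous map preserving prime divisors is a power map. Applied to the conjugate of $x\mapsto x^n$ by $h$, it produces the exponent $\mu(n)$ for all $x$ at once, and the equality $h(\Pi)=\Pi$ follows. We need no class field theory, no $p$-adic topologies and no description of the groups $(\IZ/p^k\IZ)^\times$, and the prime $2$ is not an exceptional case. As in \cite{BMT} and \cite{BST}, Dirichlet's Theorem is used; it is the only non-elementary fact that we quote. The ideas taken from earlier papers are identified where they occur.

\section{Preliminaries and notations}

We write $\Pi$ for the set of primes, $\Pi_x$ for the set of primes dividing $x\in\IN$, and $l_p(x)$ for the exponent of a prime $p$ in $x$. A map $\mu:\IN\to\IN$ is {\em multiplicative} if $\mu(mn)=\mu(m)\mu(n)$ for all $m,n\in\IN$. Open sets and closures always refer to $\tau$.

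The sets $x+b\IN_0$ with $b$ coprime to $x$ form a neighborhood base at $x$. Hence for such $b$ the residue class $\IN\cap(x+b\IZ)$ is open. Also, each power map $x\mapsto x^n$ is continuous, since it sends $x+b\IN_0$ into $x^n+b\IN_0$.

Besides the congruences of Fermat and Euler, we use two classical theorems; see \cite[Ch.~5, 7]{Ap} and \cite[3.12]{J}.

\begin{theorem}[Chinese Remainder Theorem]
Finitely many progressions $a_i+b_i\IN_0$, where $a_i,b_i\in\IN$, have a common point if and only if $\gcd(b_i,b_j)$ divides $a_i-a_j$ for all $i,j$.
\end{theorem}

\begin{theorem}[Dirichlet]
If $a,b\in\IN$ are coprime, then $a+b\IN_0$ contains infinitely many primes. Thus so does every non-empty open subset of $\IN_\tau$.
\end{theorem}

\section{Closures and prime divisors in the Golomb space}

We begin with the known closure formula \cite[Lemma 2.2]{BMT} and a consequence of it, obtained by Brown's common multiple argument.

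\begin{lemma}\label{l:closure}
Let $a,b,w\in\IN$. Then $w\in\overline{a+b\IN_0}$ if and only if $w\equiv a\pmod{p^{l_p(b)}}$ for every $p\in\Pi_b\setminus\Pi_w$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, $w\in\overline{a+b\IN_0}$ if and only if $\gcd(b,d)$ divides $w-a$ for every $d$ coprime to $w$. All these numbers $\gcd(b,d)$ divide $d_0=\prod_{p\in\Pi_b\setminus\Pi_w}p^{l_p(b)}$, and $d_0=\gcd(b,d_0)$ is one of them.
\end{proof}

\begin{corollary}\label{c:connected}
The open subspace $\IN\setminus\{1\}=2+\IN_0$ of $\IN_\tau$ is connected.
\end{corollary}

\begin{proof}
Two non-empty open subsets of it contain progressions $a+b\IN_0$ and $c+d\IN_0$, respectively. By Lemma~\ref{l:closure}, the point $2bd\ne1$ lies in the closures of both.
\end{proof}

For $x\in\IN$ put
$$\B_x=\{F\subset\IN:\overline U\cap\overline V\subset F\mbox{ for some open sets $U\ni x$ and $V\ne\emptyset$}\}.$$
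This modifies the filter used in \cite[Lemmas 5.5, 5.6]{BMT}, where $V$ has to contain $1$. With $V$ unrestricted, the equality $h(\B_x)=\B_{h(x)}$ is evident for any homeomorphism $h$, and we do not have to prove beforehand that $h(1)=1$.

\begin{lemma}\label{l:B}
For any $x,y\in\IN$ we have $\Pi_x\subset\Pi_y$ if and only if $\B_y\subset\B_x$.
\end{lemma}

\begin{proof}
For $b\in\IN$ let $R_b=\{w\in\IN:\Pi_b\subset\Pi_w\}$. We first check that
\begin{equation}\label{e:R}
R_b\cap\overline V\in\B_x\quad\mbox{whenever $b$ is coprime to $x$ and $V\neq\emptyset$ is open.}
\end{equation}
Take a prime $z\in V$ with $z>bx$, and $n\in\IN$ with $2^n>z$. The open sets $U=x+b^n\IN_0$ and $V'=V\cap(z+b^n\IN_0)$ contain $x$ and $z$, respectively. If some $w\in\overline U\cap\overline{V'}$ were not divisible by a prime $p\in\Pi_b$, then Lemma~\ref{l:closure} would give $x\equiv w\equiv z\pmod{p^n}$, although $0<z-x<p^n$. So $\overline U\cap\overline{V'}\subset R_b\cap\overline V$, which proves \eqref{e:R}.
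\smallskip

Suppose that $\Pi_x\subset\Pi_y$ and $F\in\B_y$. Then $F\supset\overline{y+b\IN_0}\cap\overline V$ for some open $V\ne\emptyset$ and some $b$ coprime to $y$, hence to $x$. By Lemma~\ref{l:closure}, $F\supset R_b\cap\overline V$, so $F\in\B_x$ by \eqref{e:R}.
\smallskip

Now suppose that there is a prime $p\in\Pi_x\setminus\Pi_y$. Applying \eqref{e:R} at $y$ with $b=p$ and $V=\IN$, we get $p\IN\in\B_y$. To see that $p\IN\notin\B_x$, consider any open sets $U\ni x$ and $V\ne\emptyset$. We have $U\supset x+b\IN_0$ for some $b$ not divisible by $p$, and $V\supset a+c\IN_0$ for some $c$ and some prime $a\ne p$. Choose $w\in\IN$ that is congruent to $a$ modulo $p^{l_p(c)+1}$ and divisible by all primes in $\Pi_{bc}\setminus\{p\}$. Then $w\notin p\IN$, while $w\in\overline U\cap\overline V$ by Lemma~\ref{l:closure}.
\end{proof}

\section{Continuous self-maps preserving prime divisors}

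\begin{proposition}\label{p:power}
Let $f:\IN_\tau\to\IN_\tau$ be a continuous map such that $\Pi_{f(x)}=\Pi_x$ for all $x\in\IN$. Then there is $k\in\IN$ such that $f(x)=x^k$ for all $x\in\IN$.
\end{proposition}

\begin{proof}
Clearly $f(1)=1$, and for each prime $p$ we can write $f(p)=p^{e(p)}$ with $e(p)\in\IN$. Put $k=e(2)$ and fix $j\in\IN$. For $x>1$ the number $x^j-1$ is coprime to $x$, and hence to $f(x)$. Therefore
$$W_x=\{y>1: y\equiv x\mbox{ and }f(y)\equiv f(x)\pmod{x^j-1}\}$$
is an open neighborhood of $x$. Every prime $p\in W_x$ satisfies
\begin{equation}\label{e:key}
f(x)\equiv p^{e(p)}\equiv x^{e(p)}\pmod{x^j-1}.
\end{equation}
The multiplicative order of $x$ modulo $x^j-1$ is exactly $j$. So by \eqref{e:key}, the residue of $e(p)$ modulo $j$ is the same for all primes $p\in W_x$. Such primes exist by Dirichlet's Theorem; denote this residue by $c(x)$.

If $y\in W_x$, then the non-empty open set $W_x\cap W_y$ contains a prime, so $c(y)=c(x)$. Thus $c$ is locally constant on $\IN\setminus\{1\}$, and by Corollary~\ref{c:connected} it is constant. Since $2\in W_2$, its value is the residue of $k$. Now \eqref{e:key} shows that $x^j-1$ divides $f(x)-x^k$ for every $x>1$. As $j$ was arbitrary, $f(x)=x^k$.
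\end{proof}

\begin{remark}
Conjugating a power map by a homeomorphism, and comparing $x$ with a nearby prime modulo $x^j-1$, are ideas from \cite[Lemma 5.10]{BMT}. There, and in the version for polynomial rings \cite[\S2]{DS2}, the congruence is used for one large $j$ to show that $f(x)$ is some power of $x$. Connectedness appears in \cite[Lemma 5.15]{BMT}, where local constancy of the exponent is approached through the Grunwald--Wang Theorem. Our observation is that \eqref{e:key} already makes the exponent locally constant modulo each $j$, and that this suffices.
\end{remark}

\section{Homeomorphisms of the Golomb space}

We can now prove the main theorem of \cite{BMT}.

\begin{theorem}[Banakh, Mioduszewski, Turek]\label{t:main}
If $h$ is a homeomorphism of $\IN_\tau$, then
\begin{enumerate}
\item $h(1)=1$;
\item $h(\Pi)=\Pi$;
\item $\Pi_{h(x)}=h(\Pi_x)$ for all $x\in\IN$;
\item for some multiplicative bijection $\mu:\IN\to\IN$ the equality $h(x^n)=h(x)^{\mu(n)}$ holds for all $x,n\in\IN$.
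\end{enumerate}
\end{theorem}

\begin{proof}
Since $h(\B_x)=\B_{h(x)}$, Lemma~\ref{l:B} gives
\begin{equation}\label{e:order}
\Pi_x\subset\Pi_y\iff\Pi_{h(x)}\subset\Pi_{h(y)}\qquad\mbox{for all $x,y\in\IN$.}
\end{equation}
We take the items in the order 1, 4, 2, 3.
\smallskip

{\em Item} 1. The number $1$ is the only $x$ with $\Pi_x\subset\Pi_y$ for all $y$. So $h(1)=1$ by \eqref{e:order}.
\smallskip

{\em Item} 4. Fix $n\in\IN$. Since $\Pi_{x^n}=\Pi_x$, we have $\Pi_{h(x^n)}=\Pi_{h(x)}$ by \eqref{e:order}. Hence Proposition~\ref{p:power} applies to the continuous map $y\mapsto h(h^{-1}(y)^n)$. It provides $\mu(n)\in\IN$ such that $h(x^n)=h(x)^{\mu(n)}$ for all $x$.

Let $a=h(2)>1$, so that $h(2^n)=a^{\mu(n)}$. The map $\mu$ is injective because $h$ is, and it is multiplicative because
$$a^{\mu(mn)}=h((2^m)^n)=h(2^m)^{\mu(n)}=a^{\mu(m)\mu(n)}.$$
Given $k\in\IN$, the preceding paragraph applied to $h^{-1}$ shows that $h^{-1}(a^k)=2^n$ for some $n\in\IN$. Then $k=\mu(n)$, so $\mu$ is surjective.
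\smallskip

{\em Item} 2. Let $p$ be a prime, and let $q$ be a prime divisor of $h(p)>1$. By \eqref{e:order} and item 1, $h^{-1}(q)=p^n$ for some $n\in\IN$. Then $q=h(p)^{\mu(n)}$, which forces $h(p)=q$. Thus $h(\Pi)\subset\Pi$, and likewise $h^{-1}(\Pi)\subset\Pi$.
\smallskip

{\em Item} 3. For a prime $p$ we have $\Pi_p=\{p\}$ and $\Pi_{h(p)}=\{h(p)\}$. So \eqref{e:order} says that $p\in\Pi_x$ if and only if $h(p)\in\Pi_{h(x)}$. It remains to recall that $h(\Pi)=\Pi$.
\end{proof}

\section{Rigidity of the Golomb space}

With item 4 available, the main result of \cite{BST} also has a short proof.

\begin{theorem}[Banakh, Spirito, Turek]\label{t:rigid}
The identity is the only homeomorphism of $\IN_\tau$.
\end{theorem}

\begin{proof}
Let $h$ and $\mu$ be as in Theorem~\ref{t:main}. Being an automorphism of the multiplicative monoid $\IN$, the map $\mu$ fixes $1$ and permutes the primes. We show by induction that $h(p)=\mu(p)=p$ for every prime $p$. Assume this for all primes smaller than $p$. Then $\mu(p-1)=p-1$, and the prime $q=h(p)$ is at least $p$.

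By continuity at $1$, there is $b\in\IN$ with $h(1+b\IN_0)\subset1+q^2\IN_0$. Put $k=l_p(b)$ and $n=p^k(p-1)$, so that $\mu(n)=\mu(p)^k(p-1)$. We claim that
\begin{equation}\label{e:Euler}
y^{\mu(n)}\equiv1\pmod{q^2}\qquad\mbox{for all $y\in\IN\setminus q\IN$.}
\end{equation}
Changing $y$ within its class modulo $q^2$, we may assume that it is divisible by all the primes $h(r)$ with $r\in\Pi_b\setminus\{p\}$, as these differ from $q$. By Theorem~\ref{t:main}(3), the number $x=h^{-1}(y)$ is then divisible by every $r\in\Pi_b\setminus\{p\}$ and not by $p$. Euler's Theorem gives $x^n\equiv1\pmod{p^k}$, so $x^n\in\overline{1+b\IN_0}$ by Lemma~\ref{l:closure}. Consequently $y^{\mu(n)}=h(x^n)\in\overline{1+q^2\IN_0}$. Since $q$ does not divide $y$, Lemma~\ref{l:closure} yields \eqref{e:Euler}.

For $y=1+q$, congruence \eqref{e:Euler} says that $q$ divides $\mu(n)=\mu(p)^k(p-1)$. As $q>p-1$ and $\mu(p)$ is prime, $\mu(p)=q$. Now Fermat's Theorem and \eqref{e:Euler} give
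$$y^{p-1}\equiv y^{q^k(p-1)}\equiv1\pmod q\qquad\mbox{for $y=1,\dots,q-1$.}$$
A polynomial of degree $p-1$ has at most $p-1$ roots in the field $\IZ/q\IZ$, so $q\le p$. Hence $h(p)=\mu(p)=p$, and the induction is complete.

By Theorem~\ref{t:main}(3), we now have $\Pi_{h(x)}=\Pi_x$ for all $x$. So $h$ is a power map by Proposition~\ref{p:power}, and its exponent is $1$ because $h(2)=2$.
\end{proof}

\begin{remark}
The induction in \cite{BST} also draws on the factorization of the preceding integer. Disposing of the primes $r\ne p$ by passing to their multiples is the device by which Spirito \cite{DS} recovers the $p$-adic topology. The step $\mu(p)=q$ is akin to his way of detecting the characteristic of a field $K$ from the Golomb space of $K[X]$, see \cite[\S2]{DS2}.
\end{remark}

\end{document}
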